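\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Multilinear spherical maximal functions of complex order]{Sharp bounds for multilinear spherical maximal functions of complex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dosidis and Grafakos found the Lebesgue space bounds for a family of $m$-linear maximal operators $S^m_\al$ on $\R^n$, where $0\le\al<1$ and $n\ge2$. We extend their theorem to complex orders and to all dimensions. When no input exponent exceeds $2$ we find the critical order for every $m$ and $n$. It has three regimes, two of which come from the pointwise convergence problem for the Schr\"odinger equation. For $\re\al<n/2$ we treat all input exponents. We also settle the weak type problem on the critical face, which Dosidis and Grafakos left open.
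\end{abstract}
\maketitle

\section*{Introduction}

Stein \cite{S76} proved the spherical maximal theorem for $n\ge3$ by placing surface measure in the analytic family of kernels $(1-|y|^2)_+^{-\al}/\Gamma(1-\al)$. The case $n=2$ is due to Bourgain \cite{B86}. For $1<p\le2$, Stein showed that the maximal operator of order $\al$ is bounded on $L^p(\R^n)$ when $\re\al<n/p'$. For $p>2$ the problem is tied to local smoothing; see \cite{LSSY} and the survey \cite{R}. We study the multilinear version of this family.

\begin{definition}\label{D1}
For Schwartz functions $f_1,\dots,f_m$ on $\R^n$, $t>0$, and $\re\al<1$, let
\[
S^m_{\al,t}(f_1,\dots,f_m)(x)=\frac1{\Gamma(1-\al)}\int_{\B^{mn}}\prod_{i=1}^m f_i(x-ty_i)\,\frac{dy}{(1-|y|^2)^{\al}},
\]
where $\B^{\kappa}$ is the unit ball of $\R^\kappa$. This expression extends to an entire function of $\al$. For $\al\in\mathbb C$ we set
\[
S^m_\al(f_1,\dots,f_m)(x)=\sup_{t>0}|S^m_{\al,t}(f_1,\dots,f_m)(x)|.
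\]
\end{definition}

Up to constants, $\al=0$ gives ball averages and $\al=1$ gives spherical averages. When $\al=(mn-1)/2$, the function $tS^m_{\al,t}$ is the trace on the diagonal of a solution of the wave equation in $\R^{mn}$. We ask when
\begin{equation}\label{B}
\|S^m_\al(f_1,\dots,f_m)\|_{L^p(\R^n)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)},\qquad \frac1p=\sum_{i=1}^m\frac1{p_i}.
\end{equation}
All such estimates are stated for Schwartz functions. When $0\le\al<1$ they pass to general functions by Fatou's lemma.

The operator $S^2_1$ was introduced in \cite{GGIPS}. For $\al=1$ and $p_i>1$, the range of \eqref{B} was found by Jeong and Lee \cite{JL} and Dosidis \cite{D} when $n\ge2$, and by Christ and Zhou \cite{CZ} and Dosidis and Ramos \cite{DR} when $n=1$. See Vergara \cite{V} for the failure of \eqref{B} when some $p_i=1$. Dosidis and Grafakos \cite[Theorem 2]{DG} proved that for $n\ge2$, $0\le\al<1$, and $1<p_i\le\infty$, estimate \eqref{B} holds exactly when $p>n/(mn-\al)$. They left open whether any bound holds on the face $p=n/(mn-\al)$.

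For $\re\al>1$, the results we know of are sufficient conditions in the bilinear case. Grafakos, He, and Honz\'ik \cite{GHH} obtained the $L^2\times L^2\to L^1$ bound for $\al<(n-1)/2$. Choudhary, Jotsaroop, Shrivastava, and Shuin \cite{CJSS} derived bounds for $S^2_\al$ from a bilinear Bochner-Riesz square function.

Throughout the paper we write
\[
a=\re\al,\qquad s=\sum_{i=1}^m\frac1{p_i'}=m-\frac1p,\qquad p_*=\frac{2(n+1)}{n-1},
\]
with $p_*=\infty$ if $n=1$, and we define
\[
\beta=\min\Big\{ns,\ \Big(n-\frac12\Big)s+\frac12,\ \frac{n^2}{n+1}\,s+1,\ \frac np+1\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{t1}
Let $n\ge1$, $m\ge2$, $\al\in\mathbb C$, and $1<p_i\le\infty$. If \eqref{B} holds, then $a\le\beta$ and $a<ns$. Conversely, \eqref{B} holds if $a<\beta$ and one of the following is satisfied:
\begin{enumerate}
\item[(a)] $p_i\le2$ for all $i$;
\item[(b)] $a<n/2$;
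\item[(c)] $p_i\ge p_*$ for all $i$.
\end{enumerate}
\end{theorem}

Case (a) is the multilinear counterpart of Stein's theorem. In this case $1/p\ge s$, so the critical order is
\[
\beta=\begin{cases}
ns & \text{if } s\le1,\\[2pt]
(n-\frac12)s+\frac12 & \text{if } 1\le s\le\frac{n+1}{n-1},\\[2pt]
\frac{n^2}{n+1}s+1 & \text{if } s\ge\frac{n+1}{n-1}.
\end{cases}
\]
The condition $p>n/(mn-\al)$ of \cite{DG} is the inequality $a<ns$. Thus it stops being sufficient once $s>1$.

\begin{corollary}\label{C1}
Let $n\ge1$, $m\ge2$, and $1<p_i\le\infty$.
\begin{enumerate}
\item[(i)] If all $p_i\le2$ and $s\le1$, then \eqref{B} holds if and only if $a<ns$. The condition $s\le1$ is automatic when $m=2$. In particular, $S^2_\al$ maps $L^2\times L^2$ to $L^1$ if and only if $a<n$.
\item[(ii)] If $a<n/2$ and $1/p\neq(a-1)/n$, then \eqref{B} holds if and only if
\[
\frac{a-1}n<\frac1p<\frac{mn-a}n .
\]
\end{enumerate}
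\end{corollary}

For $n\ge2$ and $0\le\al<1$, part (ii) is the range in \cite{DG}. Figure~\ref{F1} shows the range for larger orders.

\begin{figure}[h]
\begin{tikzpicture}[scale=3.2]
\fill[yellow!20] (.2,0)--(1,0)--(1,.6)--(.6,1)--(0,1)--(0,.2)--cycle;
\draw (0,0) rectangle (1,1);
\draw[red,thick] (1,.6)--(.6,1);
\draw[dashed] (.2,0)--(0,.2);
\draw[->] (1,0)--(1.2,0) node[right]{$1/p_1$};
\draw[->] (0,1)--(0,1.15) node[left]{$1/p_2$};
\node[right] at (1,.6) {$(1,\frac{n-a}n)$};
\node[below] at (.2,0) {$(\frac{a-1}n,0)$};
\end{tikzpicture}
\caption{The range of \eqref{B} for $m=2$ and $1<a<n/2$. A weak type bound holds on the open red segment.}\label{F1}
\end{figure}

Our second result concerns the face $a=ns$, where the strong bound fails.

\begin{theorem}\label{t2}
Let $n\ge1$, $m\ge2$, $1\le p_i<2$, $s<1$, and $a=ns$. If at least two of the $p_i$ exceed $1$, then
\begin{equation}\label{W}
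\|S^m_\al(f_1,\dots,f_m)\|_{L^{p,\infty}(\R^n)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
\end{equation}
If $0<\al<1$ and only one of the $p_i$ exceeds $1$, then \eqref{W} fails.
\end{theorem}

For $n\ge2$ and $0<\al<1$, the critical face of \cite{DG} is the simplex $s=\al/n$, on which every $p_i$ is less than $2$. So the weak type bound holds at every point of that face except its $m$ vertices, where it fails. For $\al=1$, $m=2$, and $n\ge3$, estimate \eqref{W} is due to Jeong and Lee \cite{JL}. Bhojak, Choudhary, Shrivastava, and Shuin \cite{BCSS} proved its restricted weak type version for $\al=1$ and $m=n=2$.

Finally, we complete the picture for the original family on the line.

\begin{theorem}\label{t3}
Let $n=1$, $m\ge2$, $0\le\al<1$, and $1<p_i\le\infty$. Then \eqref{B} holds if and only if
\begin{equation}\label{line}
\al<\sum_{i=1}^m\min\Big\{\frac1{p_i'},\frac12\Big\}.
\end{equation}
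\end{theorem}

\begin{remark}
We do not decide the equality case $a=\beta<ns$. Outside (a)--(c), the critical order can be smaller than $\beta$ (see Remark~\ref{r2}), and we do not determine it in general. Our constants depend on $n$, whereas those in \cite{DG} do not.
\end{remark}

We write $[\vec f\,]=(f_1,\dots,f_m)$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $M$ is the Hardy-Littlewood maximal operator. The distributions $\chi_+^{\zeta}(v)=v_+^{\zeta}/\Gamma(\zeta+1)$ on $\R$ are entire in $\zeta$. The constants in $\lesssim$ and $\approx$ may depend on $m$, $n$, $\al$, and the exponents.

The slicing argument of \cite{JL,DG} produces a weight that is unbounded when $a>n/2$. We instead write the kernel as a superposition of complex Gaussians, as in the first step of the circle method (compare \cite{MSW}). Each Gaussian is a tensor product, so $S^m_\al$ is controlled by products of mixed norms of Schr\"odinger evolutions. A related product bound, with norms in the radial variable, appears in \cite{BCSS}. We estimate the mixed norms using the fractal $L^2$ theorem of Du and Zhang \cite{DZ} and the Stein-Tomas theorem. The second and third terms in $\beta$ come from adapting the examples of Dahlberg and Kenig \cite{DK}, and of Bourgain \cite{B16} and Luc\`a and Rogers \cite{LR}.

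\section*{The proof of Theorem~\ref{t1}}

We need three propositions. For $k\in\Z$ and $\tau\in\R$ let
\[
T_{k,\tau}f(x)=\int_{\R^n}f(x-2^ky)\,e^{-(1+i\tau)|y|^2}dy .
\]

\begin{prop}\label{p1}
Let $f_i$ be Schwartz functions, let $2^{k-1}<t\le2^k$, and let $g_i$ be bounded measurable functions equal to $f_i$ on the ball $B(x,t)$. Then
\begin{equation}\label{fact}
|S^m_{\al,t}[\vec f\,](x)|\lesssim\int_\R(1+|\tau|)^{a-1}\prod_{i=1}^m|T_{k,\tau}g_i(x)|\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
We may assume that the right side is finite. Let $b=4^{-k}t^2\in(1/4,1]$. For $\re\zeta<0$, the function $e^{-v}\chi_+^{-\zeta}(v)$ is continuous and integrable, and its Fourier transform $(1+i\tau)^{\zeta-1}$ is integrable. Fourier inversion and Fubini's theorem give
\begin{align*}
S^m_{\zeta,t}[\vec f\,](x)&=b^{\zeta-\frac{mn}2}\int_{\R^{mn}}\prod_{i=1}^m g_i(x-2^ky_i)\,\chi_+^{-\zeta}(b-|y|^2)\,dy\\
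&=\frac{b^{\zeta-\frac{mn}2}}{2\pi}\int_\R e^{b(1+i\tau)}(1+i\tau)^{\zeta-1}\prod_{i=1}^mT_{k,\tau}g_i(x)\,d\tau .
\end{align*}
By dominated convergence, the last expression is analytic for $\re\zeta<a$ and continuous for $\re\zeta\le a$. The left side is entire, so the two agree at $\zeta=\al$.
\end{proof}

For $\la\in\{1,2,4,\dots\}$, let $\|\cdot\|_{q,\la}$ be the $L^q$ norm in $\tau$ for the uniform probability measure on $\{\la\le|\tau|\le2\la\}$. Set
\[
G_{\la,q}f(x)=\sup_{k\in\Z}\|T_{k,\tau}f(x)\|_{q,\la}.
\]
Clearly $G_{\la,q}f\lesssim Mf$. By \eqref{fact} and H\"older's inequality,
\begin{equation}\label{ptwise}
S^m_\al[\vec f\,]\lesssim\prod_{i=1}^mMf_i+\sum_{\la}\la^a\prod_{i=1}^mG_{\la,q_i}f_i
\qquad\text{whenever }\sum_{i=1}^m\frac1{q_i}\le1 .
\end{equation}

\begin{prop}\label{p2}
Let $2\le q\le\infty$ and
\[
\kappa(q)=\min\Big\{\frac{2n-1}4+\frac1{2q},\ \frac{n^2}{2(n+1)}+\frac1q\Big\},
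\]
so that $\kappa(2)=n/2$. The estimate
\begin{equation}\label{G}
\|G_{\la,q}f\|_{L^r}\lesssim\la^{-\gamma}\|f\|_{L^r}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $1<r\le\infty$ and $\gamma=0$;
\item[(ii)] $1<r<q'$ and $\gamma=n/r'$;
\item[(iii)] $r=2$ and $\gamma<\kappa(q)$;
\item[(iv)] $p_*\le r\le\infty$ and $\gamma<1/q+n/r$.
\end{enumerate}
The triples $(1/r,1/q,\gamma)$ for which \eqref{G} holds form a convex set.
\end{prop}

\begin{proof}
Case (i) follows from $G_{\la,q}f\lesssim Mf$. Convexity is the Riesz-Thorin theorem for mixed norms \cite{BP}, applied to the linear map $f\mapsto T_{k,\tau}f(x)$ with $k$ in an arbitrary finite set. In the other cases we may assume that $\gamma\ge0$. We also have $\gamma<n/2$, since $q'\le2$, $\kappa(q)\le n/2$, and $1/2+n/p_*\le n/2$.

\smallskip\noindent\emph{Reduction to an annulus.}
For a smooth radial $\eta$ supported in $\{1/2\le|y|\le2\}$ let
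\[
U_{k,\tau}f(x)=\int f(x-2^ky)\eta(y)e^{-i\tau|y|^2}dy,\qquad
V^\eta_{\la,q}f=\sup_k\|U_{k,\tau}f\|_{q,\la}.
\]
It suffices to prove \eqref{G} for $V^\eta_{\la,q}$, with a constant that is $O(\|\eta\|_{C^D})$ for some fixed $D$. To see this, choose a smooth radial $\psi_0$ that equals $1$ on $\B^n$ and vanishes outside $2\B^n$. Put $\eta_l(y)=(\psi_0(y)-\psi_0(2y))e^{-4^l|y|^2}$, so that $\|\eta_l\|_{C^D}\lesssim(1+2^l)^{-2n}$. Split the kernel of $T_{k,\tau}$ into a piece with $|y|\le2\la^{-1/2}$ and dyadic pieces with $|y|\approx2^l$. Rescaling the latter gives
\[
G_{\la,q}f\lesssim\la^{-n/2}Mf+\sum_{l:\,4^l\la>1}2^{ln}\,V^{\eta_l}_{4^l\la,q}f .
\]
The reduction follows because $\sum_{l\in\Z}2^{l(n-2\gamma)}(1+2^l)^{-2n}<\infty$. We now omit $\eta$ from the notation. Only finitely many of its derivatives are used below.

\smallskip\noindent\emph{Reduction to one scale.}
Let $\la\le|\tau|\le2\la$. The multiplier of $U_{0,\tau}$ is
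\[
\mathfrak m_\tau(\xi)=\int\eta(y)e^{-i\tau|y|^2-iy\cdot\xi}dy .
\]
The formula for the Fourier transform of $e^{-i\tau|y|^2}$ gives $|\mathfrak m_\tau|\lesssim\la^{-n/2}\|\widehat\eta\|_{L^1}$. If $|\xi|\notin[\la/2,16\la]$, the gradient of the phase has size at least a multiple of $\la+|\xi|$. For such $\xi$, integration by parts shows that $\mathfrak m_\tau$ and its derivatives decay faster than any power of $\la+|\xi|$.

Fix $\psi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le16$, and let $P_k$ have multiplier $\psi(2^k\xi/\la)$. Then the kernel of $U_{0,\tau}(I-P_0)$ is $O(\la^{-n}(1+|y|)^{-n-1})$. By scaling,
\begin{equation}\label{err}
|U_{k,\tau}(f-P_kf)|\lesssim\la^{-n}Mf .
\end{equation}

Let $\rho=2+\sqrt n$ and $r\ge2$. We claim that the bound for $V_{\la,q}$ follows from
\begin{equation}\label{loc}
\big\|\,\|U_{0,\tau}f\|_{q,\la}\big\|_{L^r([0,1]^n)}\lesssim\la^{-\gamma}\|f\|_{L^r}
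\qquad\text{for $f$ supported in }\rho\,\B^n .
\end{equation}
Indeed, summing over unit cubes gives \eqref{loc} on $\R^n$ for all $f$, and scaling gives it for every $U_{k,\tau}$. By \eqref{err},
\[
V_{\la,q}f\lesssim\la^{-n}Mf+\Big(\sum_k\|U_{k,\tau}P_kf\|_{q,\la}^r\Big)^{1/r}.
\]
It remains to use $(\sum_k\|P_kf\|_{L^r}^r)^{1/r}\lesssim\|f\|_{L^r}$, which follows by interpolation between $r=2$ and $r=\infty$. This argument is valid for all $\gamma\le n$.

\smallskip\noindent\emph{Case (ii).}
By Plancherel's theorem, \eqref{loc} holds for $r=q=2$ and $\gamma=n/2$. Hence $\|V_{\la,2}f\|_{L^2}\lesssim\la^{-n/2}\|f\|_{L^2}$. H\"older's inequality in $\tau$ gives
\[
V_{\la,q}f\lesssim(V_{\la,2}f)^{2/q}(Mf)^{1-2/q}.
\]
If $|f|\le\chi_E$, the weak type $(1,1)$ of $M$ and H\"older's inequality for weak spaces yield
\[
\|V_{\la,q}f\|_{L^{q',\infty}}\lesssim\la^{-n/q}|E|^{1/q'}.
\]
Also, $V_{\la,q}$ is of weak type $(1,1)$ uniformly in $\la$. By the Marcinkiewicz theorem \cite[Theorem 1.4.19]{G}, its norm on $L^r$ is $O((\la^{-n/q})^{q/r'})=O(\la^{-n/r'})$.

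\smallskip\noindent\emph{Case (iii).}
We use the following result of Du and Zhang \cite[Corollary 1.7]{DZ}, valid for $n\ge1$. Let
\[
u(y,t)=\int_{\B^n}h(\xi)e^{i(y\cdot\xi+t|\xi|^2)}d\xi .
\]
Let $R\ge1$, and let $X\subset R\,\B^{n+1}$ be a union of lattice unit cubes. Suppose that each ball of radius $\varrho\ge1$ contains at most $A\varrho^n$ of these cubes. Then for every $\varepsilon>0$,
\begin{equation}\label{DZ}
\|u\|_{L^2(X)}\le C_\varepsilon A^{\frac1{n+1}}R^{\frac n{2(n+1)}+\varepsilon}\|h\|_{L^2}.
\end{equation}

We prove \eqref{loc}. By conjugation we may restrict to $\tau\in[\la,2\la]$. In
\[
U_{0,\tau}f(x)=\int f(z)\eta(x-z)e^{-i\tau|x-z|^2}dz
\]
we express $\eta$ by Fourier inversion. Since $\widehat\eta\in L^1$ and modulation preserves $\|f\|_{L^2}$, we may drop the factor $\eta(x-z)$. The modulus of the remaining integral is $|u(\Psi(x,\tau))|$, where
\[
h(\xi)=\rho^nf(\rho\xi),\qquad \Psi(x,\tau)=(2\rho\tau x,-\rho^2\tau).
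\]
On $[0,1]^n\times[\la,2\la]$ we have $|\Psi|\lesssim\la$ and
\begin{equation}\label{lip}
|\Psi(x,\tau)-\Psi(\tilde x,\tilde\tau)|\approx\la|x-\tilde x|+|\tau-\tilde\tau| .
\end{equation}

Divide this domain into cells $Q\times I$, where $Q$ is a cube of side $1/\la$ and $I$ is a unit interval. For each $Q$, order the cells over $Q$ so that the suprema of $|u\circ\Psi|$ on them satisfy $b_{Q,1}\ge\dots\ge b_{Q,\la}$. For dyadic $1\le N\le\la$, select the first $N$ cells over each $Q$. Let $X_N$ be the union of the lattice unit cubes that meet the image of a selected cell.

By \eqref{lip}, the image of a cell meets $O(1)$ unit cubes, and each unit cube meets $O(1)$ such images. Moreover, a ball of radius $\varrho\ge1$ meets images of cells over only $O(\varrho^n)$ cubes $Q$. So \eqref{DZ} applies to $X_N$ with $A\lesssim N$ and $R\approx\la$. Sobolev's inequality on each unit cube gives
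\[
N\sum_Qb_{Q,N}^2\le\sum_Q\sum_{l\le N}b_{Q,l}^2\lesssim\sum_{|\delta|\le n+1}\|\partial^\delta u\|_{L^2(X_N)}^2 .
\]
Each $\partial^\delta u$ has the same form as $u$, with $h$ multiplied by a bounded function. We estimate it by \eqref{DZ}, and also by Plancherel's theorem for each fixed $t$. This gives
\[
\Big(\sum_Qb_{Q,N}^2\Big)^{1/2}\lesssim\la^\varepsilon N^{-\frac12}
\min\big\{N^{\frac1{n+1}}\la^{\frac n{2(n+1)}},\la^{\frac12}\big\}\|f\|_{L^2}.
\]
For $x\in Q$, the $L^q([\la,2\la])$ norm of $u(\Psi(x,\cdot))$ is at most $\sum_NN^{1/q}b_{Q,N}$. Hence the left side of \eqref{loc} is bounded by a multiple of
\[
\la^{-\frac n2-\frac1q+\varepsilon}\sum_{N}N^{\frac1q-\frac12}
\min\big\{N^{\frac1{n+1}}\la^{\frac n{2(n+1)}},\la^{\frac12}\big\}\|f\|_{L^2}.
\]
The two entries of the minimum agree at $N=\la^{1/2}$. The summand is monotone in $N$ below this value and nonincreasing above it. It is therefore at most $\max\{\la^{\frac n{2(n+1)}},\la^{\frac14+\frac1{2q}}\}$. There are $O(\log2\la)$ terms, so the total is $O(\la^{-\kappa(q)+2\varepsilon})\|f\|_{L^2}$.

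\smallskip\noindent\emph{Case (iv).}
We use the standard passage from restriction estimates to square functions. The Stein-Tomas theorem \cite[Chapter IX]{S93} states that
\[
\Big\|\int_{\mathbb S^{n-1}}h(\theta)e^{ix\cdot\theta}d\theta\Big\|_{L^r(dx)}\lesssim\|h\|_{L^2(\mathbb S^{n-1})},\qquad r\ge p_* .
\]
For $n=1$ this is trivial. By \eqref{err}, it suffices to bound the left side of \eqref{loc} with the Schwartz function $g=P_0f$ in place of $f$.

In polar coordinates, $\tau\mapsto U_{0,\tau}g(x)$ is the Fourier transform of a function of $v=|y|^2$ supported in $[1/4,4]$. The Hausdorff-Young and H\"older inequalities give
\begin{align*}
\la^{2/q}\|U_{0,\tau}g(x)\|_{q,\la}^2
&\lesssim\int_0^\infty\Big|\int_{\mathbb S^{n-1}}g(x+\varrho\theta)\,d\theta\Big|^2\varrho^{n-1}d\varrho\\
&=(2\pi)^{-n}\int_0^\infty\Big|\int_{\mathbb S^{n-1}}\widehat g(\varrho\theta)e^{i\varrho x\cdot\theta}d\theta\Big|^2\varrho^{n-1}d\varrho .
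\end{align*}
The equality is Liu's identity \cite{L}; it is Plancherel's theorem for the radial part of $g(x+\cdot)$. Only $\varrho\approx\la$ contributes to the last integral. By Minkowski's inequality and the Stein-Tomas theorem, its $L^{r/2}(dx)$ norm is $O(\la^{-2n/r}\|f\|_{L^2}^2)$. Since $f$ is supported in $\rho\,\B^n$, we have $\|f\|_{L^2}\lesssim\|f\|_{L^r}$, and \eqref{loc} follows.
\end{proof}

The kernel of $S^m_{\al,t}$ is in general neither positive nor a measure. We obtain lower bounds by testing against an oscillating function of $t^2$.

\begin{prop}\label{p3}
There is $\omega_0=\omega_0(\al)\ge1$ with the following property. Let $f=e^{i\phi}g$, where $\phi$ is real and smooth and $0\le g\in C_c^\infty(\R^n)$. Let $x\in\R^n$, $\mu\ge1$, $\tau\ge\omega_0\mu$, and $1\le d\le n+3$. Put
\[
\Phi(z)=\phi(z)+2\tau x\cdot z-\tau|z|^2,
\]
and suppose that every $z$ in the support of $g$ satisfies
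\begin{equation}\label{coh}
\big||x-z|^2-d\big|\le\frac1{4m\mu},\qquad \operatorname{dist}(\Phi(z),2\pi\Z)\le\frac1m .
\end{equation}
Then $S^m_\al(f,\dots,f)(x)\gtrsim\mu\,\tau^{a-1}\|g\|_{L^1}^m$.
\end{prop}

\begin{proof}
Fix $\varphi\in C_c^\infty((-1,1))$ equal to $1$ on $[-1/2,1/2]$. Set
\[
h(v)=e^{-i\tau v}\varphi(\mu(v-md)),\qquad H(v)=\langle\chi_+^{-\al},h(v+\cdot)\rangle .
\]
We have
\begin{equation}\label{test}
\int h(v)\,v^{\frac{mn}2-\al}S^m_{\al,\sqrt v}(f,\dots,f)(x)\,dv
=\int_{\R^{mn}}H\Big(\sum_{i=1}^m|x-z_i|^2\Big)\prod_{i=1}^mf(z_i)\,dz .
\end{equation}
For $a<1$ this is Fubini's theorem, and both sides are entire in $\al$. Since $h$ is supported in $[1,md+1]$, the modulus of the left side is at most $C\mu^{-1}S^m_\al(f,\dots,f)(x)$.

On the right side, $H$ is evaluated at points $v$ for which $v_1=\mu(v-md)$ lies in $[-1/4,1/4]$. With $\omega=\tau/\mu$, homogeneity gives
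\[
H(v)=e^{-i\tau v}\mu^{\al-1}\big\langle\chi_+^{-\al}(w),\,e^{-i\omega w}\varphi(v_1+w)\big\rangle .
\]
The Fourier transform of $\chi_+^{-\al}$ equals $(i\omega)^{\al-1}$ for $\omega>0$. The function $\chi_+^{-\al}(w)(1-\varphi(v_1+w))$ is smooth, and its $j$th derivative is $O((1+|w|)^{-a-j})$ uniformly in $v_1$. Its Fourier transform therefore decreases rapidly as $\omega\to\infty$. If $\omega_0$ is large, it follows that
\[
H(v)=e^{-i\tau v}(i\tau)^{\al-1}(1+\epsilon(v)),\qquad|\epsilon(v)|\le\tfrac14 .
\]
The modulus of the right side of \eqref{test} is then
\[
|(i\tau)^{\al-1}|\,\Big|\int e^{i\sum_j\Phi(z_j)}(1+\epsilon)\prod_{j=1}^mg(z_j)\,dz\Big|
\ge|(i\tau)^{\al-1}|\,\big(\cos1-\tfrac14\big)\|g\|_{L^1}^m ,
\]
as we see by taking real parts and using \eqref{coh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We begin with sufficiency. Suppose that \eqref{G} holds for triples $(r,q,\gamma)=(p_i,q_i,\gamma_i)$ such that
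\begin{equation}\label{crit}
\sum_{i=1}^m\frac1{q_i}\le1,\qquad\sum_{i=1}^m\gamma_i>a .
\end{equation}
Then \eqref{B} follows from \eqref{ptwise}, H\"older's inequality, and the subadditivity of $\|\cdot\|_{L^p}^{\min\{1,p\}}$.

\smallskip\noindent\emph{Case (a).}
Let $q=\max\{2,2s\}$, let $0<\vartheta<1$, and put $\theta_i=2\vartheta/p_i'\in(0,1)$. The equation $1/p_i=\theta_i/2+(1-\theta_i)/r_i$ defines an exponent $r_i\in(1,\infty)$. In Proposition~\ref{p2}, interpolate between (iii) and the bound (i) for $G_{\la,\infty}$ on $L^{r_i}$. We obtain \eqref{G} on $L^{p_i}$ with
\[
q_i=q/\theta_i,\qquad\gamma_i=\vartheta\,\theta_i\,\kappa(q).
\]
Then $\sum1/q_i=2\vartheta s/q\le1$ and $\sum\gamma_i=2\vartheta^2s\,\kappa(q)$. Moreover,
\[
2s\,\kappa(q)=\begin{cases}ns&\text{if }s\le1,\\
\min\{(n-\frac12)s+\frac12,\ \frac{n^2}{n+1}s+1\}&\text{if }s\ge1.\end{cases}
\]
This is at least $\beta$, so \eqref{crit} holds when $\vartheta$ is close to $1$.

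\smallskip\noindent\emph{Case (c).}
Take $q_i=m$ in (iv). Then $\sum\gamma_i$ can be made arbitrarily close to $1+n/p\ge\beta$.

\smallskip\noindent\emph{Case (b) with $p>2$.}
Here every $p_i$ exceeds $2$, and by case (c) we may assume that $p_1<p_*$. Take $q_1=q_2=2$, and take $q_i=\infty$ and $\gamma_i=0$ for $i\ge3$. By (iii), (iv), and convexity, we may use any $\gamma_1<1/2+n/p_*$ and any $\gamma_2<1/2$. Since
\[
1+\frac n{p_*}=\frac n2+\frac1{n+1}>a,
\]
we can satisfy \eqref{crit}.

\smallskip\noindent\emph{Case (b) with $p\le2$.}
By case (a) we may assume that $p_1>2$. Since $a<n/2$, (iii) shows that the operator
\[
\mathcal Gg=Mg+\sum_\la\la^aG_{\la,2}g
\]
is bounded on $L^2$. Define
\[
W=\prod_{i\ge2}Mf_i,\qquad E_l=\{W>2^l\},\qquad\frac1r=\frac1p-\frac1{p_1}>0 .
\]
Then $\|W\|_{L^r}\lesssim\prod_{i\ge2}\|f_i\|_{L^{p_i}}$.

Fix $x$ and $2^{k-1}<t\le2^k$, and let $w=\prod_{i\ge2}T_{k,0}|f_i|(x)$. We may assume that $w>0$. For $z\in B(x,t)$ we have $e^{-4^{-k}|x-y|^2}\le e^{1-4^{-k}|z-y|^2/2}$, and hence $w\le C_0W(z)$ for a constant $C_0$. Choose $l\in\Z$ with $2^l<w/C_0\le2^{l+1}$. Then $B(x,t)\subset E_l$. Proposition~\ref{p1}, with $g_1=f_1\chi_{E_l}$ and $g_i=f_i$ for $i\ge2$, bounds $|S^m_{\al,t}[\vec f\,](x)|$ by a multiple of $w\,\mathcal Gg_1(x)$. Therefore
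\[
S^m_\al[\vec f\,]\lesssim\sup_{l\in\Z}2^l\chi_{E_l}\,\mathcal G(f_1\chi_{E_l}).
\]

Let $\Theta(v)=(v^{-1}\int_0^v(f_1^*)^2)^{1/2}$, where $*$ denotes the decreasing rearrangement. This function is nonincreasing. Since $p_1>2$, Hardy's inequality gives $\|\Theta\|_{L^{p_1}}\lesssim\|f_1\|_{L^{p_1}}$. By H\"older's inequality on $E_l$ and the $L^2$ bound for $\mathcal G$,
\begin{align*}
\|S^m_\al[\vec f\,]\|_{L^p}^p
&\lesssim\sum_l2^{lp}|E_l|^{1-\frac p2}\|f_1\chi_{E_l}\|_{L^2}^p
\le\sum_l2^{lp}|E_l|\,\Theta(|E_l|)^p\\
&\le\sum_l2^{lp}\int_0^{|E_l|}\Theta(v)^p\,dv
\lesssim\int_0^\infty\big(W^*(v)\Theta(v)\big)^pdv .
\end{align*}
The last integral is at most $\|W\|_{L^r}^p\|\Theta\|_{L^{p_1}}^p$, which proves \eqref{B}.

\medskip
We turn to necessity, so assume \eqref{B}. Let $\la$ be large, and fix a bounded open set $E$, a phase $\phi$, a number $\mu$, and a set $X$ of positive measure. Suppose that for each $x\in X$ there are admissible $d$ and $\tau\approx\la$ for which \eqref{coh} holds on $E$. Choose $g\in C_c^\infty(E)$ with $0\le g\le1$ and $\int g\ge|E|/2$. Proposition~\ref{p3} and \eqref{B} give
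\begin{equation}\label{nec}
\mu\,\la^{a-1}|E|^s|X|^{1/p}\lesssim1 .
\end{equation}
Below, $c>0$ is a small constant depending on $m$ and $n$, and we write $z=(z_1,z')\in\R\times\R^{n-1}$.

\smallskip\noindent\emph{The condition $a\le n/p+1$.}
Take $E=B(e_1,c)$, $X=B(0,c/\la)$, $\phi(z)=\la|z|^2$, $\tau=\la$, and $\mu=d=1$. Then $\Phi(z)=2\la x\cdot z$ and $|x-z|^2-1$ are both $O(c)$. So \eqref{nec} applies and gives the claim.

\smallskip\noindent\emph{The condition $a<ns$.}
If $p=\infty$, we already have $a\le1<mn=ns$. Let $p<\infty$, and fix a nonzero $g\ge0$ in $C_c^\infty(c\,\B^n)$. Apply Proposition~\ref{p3} to $g(\la\,\cdot)$ with $|x|=d=1$, $\phi=0$, $\tau=\la$, and $\mu=\la/\omega_0$. The resulting lower bound is a multiple of $\la^{a-mn}$. By scaling,
\[
S^m_\al(g,\dots,g)(x)\gtrsim|x|^{a-mn}\qquad\text{for all large }|x|.
\]
Since the left side lies in $L^p$, we must have $a<mn-n/p=ns$.

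\smallskip\noindent\emph{The condition $a\le(n-\frac12)s+\frac12$.}
Take
\[
E=\{|z_1|<c\la^{-1/2},\ |z'|<c\la^{-1}\},\qquad X=[1,2]\times[0,1]^{n-1},
\]
with $\phi(z)=-2\la z_1$, $\tau=\la/x_1$, $d=|x|^2$, and $\mu=\la^{1/2}$. Then $\Phi(z)=2\tau x'\cdot z'-\tau|z|^2=O(c)$ and $|x-z|^2-d=O(c/\mu)$. Since $|E|\approx\la^{-(n-1/2)}$, the claim follows from \eqref{nec}.

\smallskip\noindent\emph{The condition $a\le\frac{n^2}{n+1}s+1$.}
For $n=1$ this follows from the previous condition, so let $n\ge2$. We use a modulated lattice, as Luc\`a and Rogers \cite{LR} do. The modulation is chosen at random, which replaces their ergodic lemma. A different averaging argument for that purpose is due to Harris \cite{H}.

Let $K$ be a large integer, $\la=K^{2(n+1)}$, and $L=K^{n-1}$. Define
\[
E=\big\{(z_1,\nu/K+w):\ |z_1|<c\la^{-1/2},\ \nu\in\Z^{n-1},\ |\nu|\le cK,\ |w|<c/\la\big\}.
\]
Then
\[
|E|\approx\la^{-1/2}(K/\la)^{n-1}=\la^{-\frac{n^2}{n+1}}.
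\]
For $x_1\in[1,2]$, let $\Lambda(x_1)$ consist of the $L$ integers $l$ with $0\le l-\la/(2\pi K^2x_1)<L$. For $x',\theta\in[0,1]^{n-1}$, let $Z(x,\theta)$ be the number of $l\in\Lambda(x_1)$ for which
\begin{equation}\label{event}
2Klx'+\theta\in\Z^{n-1}+\Big[-\frac1{2K},\frac1{2K}\Big]^{n-1}.
\end{equation}

Fix $x_1$, and let $(x',\theta)$ be uniformly distributed on the torus. For $l\ne\tilde l$, the map
\[
(x',\theta)\mapsto(2Klx'+\theta,\ 2K\tilde lx'+\theta)
\]
is a surjective endomorphism of the torus, so it preserves Haar measure. Thus the events \eqref{event} are pairwise independent, and each has probability $1/L$. Hence $\mathbb EZ=1$ and $\mathbb EZ^2\le2$. By the Cauchy-Schwarz inequality, $Z>0$ with probability at least $1/2$. Integrating in $x_1$, we find one $\theta$ for which
\[
X=\{x\in[1,2]\times[0,1]^{n-1}:\ Z(x,\theta)>0\}
\]
has measure at least $1/2$.

Set $\phi(z)=-2\la z_1+2\pi K\theta\cdot z'$ and $\mu=1$. For $x\in X$, choose $l\in\Lambda(x_1)$ satisfying \eqref{event}, and let $\tau=2\pi K^2l$ and $d=|x|^2$. Then $0\le\tau-\la/x_1\le2\pi K^2L=2\pi\la^{1/2}$. We have
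\[
\Phi(z)=\big[2(\tau x_1-\la)z_1-\tau z_1^2\big]+(2\tau x'+2\pi K\theta)\cdot z'-\tau|z'|^2 .
\]
For $z\in E$ the bracket is $O(c)$, and replacing $z'$ by $\nu/K$ changes the other terms by $O(c)$. Therefore
\[
\Phi(z)=2\pi(2Klx'+\theta)\cdot\nu-2\pi l|\nu|^2+O(c).
\]
By \eqref{event} and $|\nu|\le cK$, this lies within $O(c)$ of $2\pi\Z$. Also $|x-z|^2-d=O(c)$. So \eqref{nec} applies and gives $\la^{a-1-n^2s/(n+1)}\lesssim1$. Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{r2}
In the example for $(n-\frac12)s+\frac12$, we may instead take $E=B(0,c\la^{-1/2})$ and $X=[1,2]\times[0,\la^{-1/2}]^{n-1}$. Then \eqref{nec} gives the necessary condition $a\le\frac{mn+1}2-\frac1{2p}$, whose linear case is in \cite{LSSY}. For $m=2$, $n\ge2$, and $p$ slightly larger than $1$, this bound is smaller than $\beta$. So the hypotheses (a)--(c) cannot simply be removed.
\end{remark}

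\section*{The proof of Theorem~\ref{t2}}

\begin{proof}[Proof of Theorem~\ref{t2}]
The argument is a variant of Bourgain's summation method \cite{B85}. It relies on the absence of any loss in Proposition~\ref{p2}(ii).

Let $J=\{i:p_i>1\}$. Since $p_i<2$ and $s<1$, we can choose $q_i\in[2,p_i')$ for $i\in J$ with $\sum_{i\in J}1/q_i\le1$. For $i\in J$ define
\[
F_i(j,x)=2^{jn/p_i'}G_{2^j,q_i}f_i(x)
\]
on $Y=\{0,1,2,\dots\}\times\R^n$. We give $Y$ the product of counting measure and Lebesgue measure, and we claim that
\begin{equation}\label{weakY}
\|F_i\|_{L^{p_i,\infty}(Y)}\lesssim\|f_i\|_{L^{p_i}} .
\end{equation}

Choose $1<r_0<p_i<r_1<q_i'$. By Proposition~\ref{p2}(ii), the sublinear operator $2^{jn/p_i'}G_{2^j,q_i}$ has norm $O(2^{jn(1/r-1/p_i)})$ on $L^r$ for $r=r_0,r_1$. Given $\delta>0$, split $f_i$ at the height $h_j=\delta2^{jn/p_i}$. Chebyshev's inequality gives
\[
|\{x:F_i(j,x)>\delta\}|\lesssim\delta^{-p_i}\Big(h_j^{p_i-r_0}\int_{|f_i|>h_j}|f_i|^{r_0}+h_j^{p_i-r_1}\int_{|f_i|\le h_j}|f_i|^{r_1}\Big).
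\]
We sum the two geometric series in $j$ under the integral signs. The result is $O(\delta^{-p_i}\|f_i\|_{L^{p_i}}^{p_i})$, which proves \eqref{weakY}.

Let $F=\prod_{i\in J}F_i$ and $1/r=\sum_{i\in J}1/p_i$. H\"older's inequality for weak spaces gives
\[
\|F\|_{L^{r,\infty}(Y)}\lesssim\prod_{i\in J}\|f_i\|_{L^{p_i}}.
\]
Since $J$ has at least two elements and each $p_i<2$, we have $r<1$. Consequently,
\begin{align*}
\Big|\Big\{x:\sum_jF(j,x)>\delta\Big\}\Big|
&\le\sum_j|\{x:F(j,x)>\delta\}|+\frac1\delta\int_YF\chi_{\{F\le\delta\}}\\
&\le\Big(1+\frac1{1-r}\Big)\delta^{-r}\|F\|_{L^{r,\infty}(Y)}^r .
\end{align*}
Now use \eqref{ptwise} with $q_i=\infty$ for $i\notin J$. Since $a=\sum_{i\in J}n/p_i'$, it reads
\[
S^m_\al[\vec f\,]\lesssim\prod_{i=1}^mMf_i+\Big(\sum_jF(j,\cdot)\Big)\prod_{i\notin J}Mf_i .
\]
Estimate \eqref{W} follows from the weak type bounds for $M$ and H\"older's inequality for weak spaces.

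For the last assertion, let $0<\al<1$, $p_1=\dots=p_{m-1}=1$, and $p_m'=n/\al$. Let $f_m\ge0$ be smooth, radial, and supported in $\frac12\B^n$. Let $f_1,\dots,f_{m-1}$ run through a smooth nonnegative approximate identity with shrinking supports. For $1\le|x|\le2$, take $t=\sqrt m\,|x|$. Fatou's lemma gives
\[
\liminf S^m_\al[\vec f\,](x)\gtrsim\int f_m(z)\,(2x\cdot z-|z|^2)_+^{-\al}dz\gtrsim\int f_m(z)|z|^{-\al}dz .
\]
In the second step we restricted the integral to the cone $x\cdot z\ge|x||z|/2$, where $0<2x\cdot z-|z|^2\le4|z|$. Thus \eqref{W} would imply $\int f_m|z|^{-\al}dz\lesssim\|f_m\|_{L^{p_m}}$ for all such $f_m$. This is impossible, because the radial function $|z|^{-\al}$ is not in $L^{n/\al}(\frac12\B^n)$.
\end{proof}

\section*{The proofs of Theorem~\ref{t3} and Corollary~\ref{C1}}

\begin{proof}[Proof of Theorem~\ref{t3}]
Assume \eqref{line}. Choose $1<r_i<\min\{p_i,2\}$ so that $1/r=\sum_i1/r_i'$ lies in $(\al,1)$. For fixed $x$ and $t$ let
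\[
F_i(v)=\frac{|f_i(x-t\sqrt v)|+|f_i(x+t\sqrt v)|}{2\sqrt v}\,\chi_{(0,1)}(v),\qquad
F_0(v)=v^{-\al}\chi_{(0,1)}(v).
\]
The substitutions $v_i=y_i^2$ and Young's inequality give
\[
|S^m_{\al,t}[\vec f\,](x)|\lesssim(F_0*F_1*\dots*F_m)(1)\le\|F_0\|_{L^r}\prod_{i=1}^m\|F_i\|_{L^{r_i}} .
\]
Here $F_0\in L^r$ because $\al r<1$. The weight $|y|^{1-r_i}$ is radially decreasing and integrable on $[-1,1]$, so
\[
\|F_i\|_{L^{r_i}}^{r_i}\lesssim\int_{-1}^1|f_i(x-ty)|^{r_i}|y|^{1-r_i}dy\lesssim M(|f_i|^{r_i})(x).
\]
Hence $S^m_\al[\vec f\,]\lesssim\prod_iM(|f_i|^{r_i})^{1/r_i}$, and \eqref{B} follows since $r_i<p_i$.

Now suppose that \eqref{line} fails. Since $\al<1$, at most one $p_i$ is greater than or equal to $2$. If no $p_i$ exceeds $2$, then $\al\ge s$ and \eqref{B} fails by Theorem~\ref{t1}. Otherwise we may assume that $p_m>2$, and then
\begin{equation}\label{fail}
\al\ge m-\frac12-\frac1p+\frac1{p_m}.
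\end{equation}

We adapt the tangency example of \cite{DR}. Let $f_i=\chi_{[-1,1]}$ for $i<m$, and let $f_m(z)=z^{-1/p_m}\chi_{[1,2R]}(z)$. For $4\le x\le R$ take $t^2=(m-1)x^2+3mx$. If $|z_i|\le1$ for $i<m$ and $|z_m-x|\le\sqrt x$, then
\[
0<t^2-\sum_{i=1}^m|x-z_i|^2\le5mx .
\]
Integrating over this region and using \eqref{fail}, we obtain
\[
S^m_\al[\vec f\,](x)\gtrsim t^{2\al-m}x^{-\al}x^{\frac12-\frac1{p_m}}\gtrsim x^{-1/p}.
\]
So \eqref{B} would give $(\log R)^{1/p}\lesssim(\log R)^{1/p_m}$ for large $R$. This is false, since $1/p>1/p_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The second and third terms in the definition of $\beta$ are at least $ns$ when $s\le1$, and at least $n$ when $s\ge1$. In (i) we also have $1/p\ge s$, so $\beta=ns$ and case (a) of Theorem~\ref{t1} applies. In (ii), the condition $a<\beta$ is therefore equivalent to $a<\min\{ns,n/p+1\}$, and case (b) applies. In both parts, necessity follows from the first assertion of Theorem~\ref{t1}.
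\end{proof}

\end{document}
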